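\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Var}{\operatorname{\mathbf{Var}}}
\newcommand{\Cov}{\operatorname{\mathbf{Cov}}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\tail}{\overline{\Phi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Gaussian polytopes]{A short proof of the central limit theorems for Gaussian polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ar\'any and Vu showed that the volume and the face numbers of the convex hull of $n$
independent Gaussian points in $\R^d$ are asymptotically normal, with error
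$(\log n)^{-(d-1)/4+o(1)}$. We give a short proof, with the same error. The main new step is
the lower bound on the variance, which we obtain from scaling and the Cauchy--Schwarz
inequality, with no geometric construction.
\end{abstract}

\maketitle

\section{The main result}

Fix $d\ge2$. Let $x_1,x_2,\dots$ be independent points of $\R^d$ with the standard normal
distribution $\Psi$, and let $K_n=\Conv(x_1,\dots,x_n)$ be the \emph{Gaussian polytope}. We
write $\Vol(K_n)$ for its volume and $f_s(K_n)$ for the number of its $s$-dimensional faces.
Let $\phi$ and $\Phi$ be the standard normal density and distribution function on the line.
For a random variable $\zeta$ with finite positive variance, put
\[
\delta(\zeta)=\sup_{t}\Big|\pr\Big(\frac{\zeta-\E\zeta}{\sqrt{\Var\zeta}}\le t\Big)-\Phi(t)\Big|.
\]
The purpose of this paper is to give a simple proof of the following two theorems of
B\'ar\'any and Vu \cite{BV}.

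\begin{theorem}\label{th:vol}
There is a constant $C=C(d)$ such that, for all large $n$,
\[
\delta(\Vol(K_n))\le(\log\log n)^{C}(\log n)^{-(d-1)/4}.
\]
\end{theorem}

\begin{theorem}\label{th:faces}
There is a constant $C=C(d)$ such that, for $0\le s\le d-1$ and all large $n$,
\[
\delta(f_s(K_n))\le(\log\log n)^{C}(\log n)^{-(d-1)/4}.
\]
\end{theorem}

\begin{remark}
These bounds include the rate $(\log n)^{-(d-1)/4+o(1)}$ of \cite[Remark 1.3]{BV}. Beyond
textbook facts, the proof quotes just one result, Rinott's theorem on dependency graphs, which
is also used in \cite{BV}.
\end{remark}

\noindent{\bf Notation.} The two theorems are proved together, and $F_n$ stands for either
$\Vol(K_n)$ or $f_s(K_n)$. We take $n$ large and set
\[
L=\log n,\qquad \ell=\log\log n,\qquad \tail=1-\Phi .
\]
Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$. A quantity is
\emph{negligible} if, for every fixed $c$, its absolute value is at most $L^{-c}$ for large
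$n$. Thus $e^{-\ell^2/2}$ and $1/n$ are negligible, and remain so when multiplied by
$L^{O(1)}$. The closed ball of radius $t$ about the origin is $B(t)$. The indicator of an event
$\mathcal E$ is $\I_{\mathcal E}$, and $\E(\zeta;\mathcal E)=\E(\zeta\I_{\mathcal E})$.
We ignore null events; in particular, the sample and its coordinate projections are in general
position.

\section{History}

The expected face numbers of $K_n$ were found by R\'enyi and Sulanke \cite{RS}, Raynaud
\cite{Ra}, Affentranger and Schneider \cite{AS}, and Baryshnikov and Vitale \cite{BaVi}; see
also \cite{HMR}. Their monotonicity in $n$ was proved by Beermann and Reitzner \cite{BeR} for
facets and by Kabluchko and Th\"ale \cite{KT} in general. Hueter \cite{Hu} proved the central
limit theorem for $f_0(K_n)$ (see the correction to \cite{BV}), and Hug and Reitzner \cite{HR}
bounded the variances from above.

The proof in \cite{BV} has two parts. The first bounds the variances from below. Following
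Reitzner \cite{Re}, it places many small simplices near a sphere, shows that their contributions
are conditionally independent, and estimates each contribution. The second part passes from $K_n$
to a truncated model, then to a Poisson model, and then to a conditioned Poisson model, to which
Rinott's theorem is applied.

Calka and Yukich \cite{CY} obtained variance asymptotics and another route to normality by
stabilization, and they return to a fixed sample size through the couplings of \cite{BV}. Grote
and Th\"ale \cite{GT} used cumulants. For uniform points in a smooth body there are proofs based
on difference operators \cite{LSY,TTW}, which take the variance lower bound as an input. The
lower bounds for Gaussian and related polytopes in \cite{BT} and in the recent paper \cite{PP}
again rest on the simplices of \cite{BV}. Mart\'{\i}n Go\~ni and Prochno \cite{MP} adapted the
method of \cite{BV} to the number of lattice points in $K_n$. They bound the variance by positive
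association, which needs a monotone functional and so does not apply to $f_s$.

We keep from \cite{Re,BV} the idea of trapping the boundary in a thin annulus and using a
dependency graph there. We adjoin the inner ball to the hull instead of conditioning on it, as
is also done in \cite{MP}. The two expectation formulas in Section \ref{sec:facets} are known,
and we include direct proofs. Our variance bound is a form of the Cram\'er--Rao inequality. Bounding
fluctuations from below by perturbing the underlying law is an established idea \cite{Ca,Ch},
but we have not seen it used in this way for random polytopes, in particular for their face
numbers. It replaces the whole first part of \cite{BV}. In the second part one coupling
suffices, and the upper bounds of \cite{HR} are not needed.

We end this section with some standard estimates. The hazard rate $\theta=\phi/\tail$ satisfies
\begin{equation}\label{eq:hazard}
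\theta'(t)=\theta(t)(\theta(t)-t)>0\ \text{ for all }t,\qquad
\theta(t)-t\sim 1/t\ \text{ as }t\to\infty .
\end{equation}
For $t\ge1$ and $k=0,1,2$, the substitution $v=|x_1|^2-t^2$ gives
\begin{equation}\label{eq:radial}
\E\big((|x_1|^2-t^2)^k;\,|x_1|>t\big)=O(t^{d-2}e^{-t^2/2})=O(t^{d-1}\tail(t)).
\end{equation}
A binomial variable $N$ with mean $\mu$ satisfies, for $k>0$,
\begin{equation}\label{eq:binom}
\pr(N\ge k)\le(e\mu/k)^k,\qquad \pr(N<d)\le2^d\,\E2^{-N}\le2^de^{-\mu/2}.
\end{equation}

\section{The plan of the proof}

Define two radii $r<R$ by
\begin{equation}\label{eq:radii}
n\tail(r)=\ell^2,\qquad R^2=r^2+\ell^2 .
\end{equation}
Then $r\sim\sqrt{2L}$ and $n\phi(r)=\theta(r)\ell^2=O(r\ell^2)$. The natural unit for local
changes of $F_n$ is
\[
\kappa=1/r\ \text{ for the volume},\qquad \kappa=1\ \text{ for }f_s .
\]

\begin{itemize}
\item {\bf Step 1.} (Counting facets) One integral gives the expected number of facets close to
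the origin, and also the rate at which $\E f_s(K_n)$ grows with $n$.
\item {\bf Step 2.} (Sandwiching) It follows that $B(r)\subset K_n\subset B(R)$ except with
negligible probability.
\item {\bf Step 3.} (Variance) Scaling determines the covariance of $F_n$ with $\sum|x_i|^2$.
Points of $B(r)$ hardly affect $F_n$, so they can be removed from this sum. Cauchy--Schwarz then
gives $\Var F_n=\Omega(\kappa^2r^{d-1}/\ell^2)$.
\item {\bf Step 4.} (Dependency graph and coupling) Except with negligible probability, $F_n$
equals a constant plus a sum of $O(r^{d-1})$ terms of size $\kappa\ell^{O(1)}$ that have a
dependency graph of bounded degree.
\end{itemize}

A graph on the index set of a family of random variables is a \emph{dependency graph} if any two
disjoint subfamilies with no edge between them are independent.

\begin{theorem}[Rinott {\cite[Theorem 2.2]{Ri}}]\label{th:rinott}
Let $\zeta_1,\dots,\zeta_m$ take values in $[0,M]$ and have a dependency graph with all degrees
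less than $D$. If their sum $\zeta$ has variance $\sigma^2>0$, then
\[
\delta(\zeta)\le\frac{DM}{\sigma}\Big(\frac1{\sqrt{2\pi}}+16\frac{\sqrt{mD}\,M}{\sigma}
+10\frac{mDM^2}{\sigma^2}\Big).
\]
\end{theorem}

Since $\sigma^2\le mDM^2$, this bound is at most $27mD^2M^3/\sigma^3$.

\section{Counting facets}\label{sec:facets}

A facet $T$ of $K_n$ has an outer unit normal $u_T$ and lies in a hyperplane
$\{x:x\cdot u_T=t_T\}$. Let $w(T,u)\ge0$ be a bounded measurable function of a
$(d-1)$-simplex $T$ and a unit normal $u$ of $T$, unchanged when $T$ is translated. Let
$\overline w$ be its mean when $T=\Conv(x_1,\dots,x_d)$ and the sign of $u$ is chosen by a fair
coin. Let $Z_n$ be the $d$-th largest of $n$ independent standard normal numbers.

\begin{lemma}\label{le:facet}
With $a_d=2(2\pi)^{(d-1)/2}/\sqrt d$, for every $t\le\infty$,
\[
\E\sum_{T:\ t_T\le t}w(T,u_T)=a_d\,\overline w\;\E\big(\theta(Z_n)^{d-1};\,Z_n\le t\big).
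\]
\end{lemma}

\begin{proof}
Let $T=\Conv(x_1,\dots,x_d)$, with $u$ as above. The centroid $\bar x$ of $x_1,\dots,x_d$ is
independent of the differences $x_i-\bar x$. These differences and the coin determine $u$ and
$w(T,u)$. Hence $y=\bar x\cdot u$ is independent of $w(T,u)$ and is normal with mean $0$ and
variance $1/d$, so it has density $\sqrt d\,(2\pi)^{(d-1)/2}\phi(y)^d$. Given $T$ and $u$, the
probability that $T$ is a facet with outer normal $u$ is $\Phi(y)^{n-d}$. The left hand side is
therefore
\[
2\binom nd\,\overline w\,\sqrt d\,(2\pi)^{(d-1)/2}\int_{-\infty}^t\phi(y)^d\,\Phi(y)^{n-d}\,dy .
\]
This equals the right hand side, because $Z_n$ has density
$d\binom nd\phi\,\tail^{\,d-1}\Phi^{n-d}$.
\end{proof}

\begin{corollary}\label{cor:inner}
For $t\ge1$, the probability that $B(t)\not\subset\inte K_n$ and the expected number of vertices
of $K_n$ in $B(t)$ are both $O(t^{d-1}e^{-n\tail(t)/2})$.
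\end{corollary}

\begin{proof}
Take $w=1$. The event $Z_n\le t$ says that fewer than $d$ of the $n$ numbers exceed $t$. By
\eqref{eq:hazard} and \eqref{eq:binom}, the expected number of facets with $t_T\le t$ is
$O(t^{d-1}e^{-n\tail(t)/2})$. If there is no such facet, then $B(t)\subset\inte K_n$. Every
vertex in $B(t)$ belongs to such a facet, and a facet has $d$ vertices.
\end{proof}

\begin{lemma}\label{le:growth}
For $0\le s\le d-1$ we have $\E f_s(K_n)-\E f_s(K_{n-1})=\Omega(L^{(d-3)/2}/n)$.
\end{lemma}

\begin{proof}
We begin with $s=d-1$. The increasing map $t\mapsto\tau=-\log\tail(t)$ turns a standard normal
variable into a standard exponential one. By lack of memory, it turns $Z_n$ into a variable
distributed as
\[
\tau_n=\sum_{j=d}^n e_j/j,
\]
where the $e_j$ are independent standard exponentials. Define $\eta$ by
$\eta(\tau)=\theta(t)^{d-1}$. Then $\E f_{d-1}(K_n)=a_d\E\eta(\tau_n)$ by Lemma \ref{le:facet}.
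As $d\tau/dt=\theta(t)$, \eqref{eq:hazard} gives
\[
\eta'(\tau)=(d-1)\theta(t)^{d-2}(\theta(t)-t)>0,\qquad
\eta'(\tau)\sim(d-1)(2\tau)^{(d-3)/2}\ \text{ as }\tau\to\infty .
\]
So $\eta(\tau_n)-\eta(\tau_{n-1})$ is never negative, and it is $\Omega(L^{(d-3)/2}/n)$ when
$L/2\le\tau_{n-1}\le2L$ and $e_n\ge1$. This event has probability $\Omega(1)$, since
$\tau_{n-1}$ has mean $L+O(1)$ and variance $O(1)$. The case $s=d-1$ follows.

For general $s$, let $W$ be the plane of the first two coordinates and let $K_n'$ be the
projection of $K_n$ to $W^\perp$. It is a Gaussian polytope of dimension $d-2$. We count only
its proper faces, so $f_s(K_n')=0$ for $s\ge d-2$. We shall show that
\begin{equation}\label{eq:rec}
\E f_s(K_n)=\overline w\,\E f_{d-1}(K_n)+\E f_s(K_n')
\end{equation}
with $\overline w>0$ independent of $n$. (Iterating this gives the formula of \cite{AS,BaVi}.)
The lemma then follows by induction on $d$: the last term is constant in $n$ if $d\le3$ or
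$s\ge d-2$, and otherwise it increases with $n$ by the induction hypothesis.

For a facet $T$, let $\hat u_T$ be the projection of $u_T$ to $W$, and let $v_T\in W$ be
$\hat u_T$ turned clockwise through a right angle. Then $v_T\perp u_T$. Say that $T$ \emph{owns}
an $s$-face $G\subset T$ if $x+\varepsilon v_T\in T$ for $x$ in the relative interior of $G$ and
small $\varepsilon>0$. Let $w(T,u_T)$ be the number of $s$-faces that $T$ owns. This weight is
translation invariant. Given $u$, the shape of the random simplex defining $\overline w$ has a
law invariant under orthogonal maps of $u^\perp$. So $\overline w$ is the expected sum of the
internal angles of that simplex at its $s$-faces, and it is positive.

Fix an $s$-face $G$ of $K_n$ and consider the facets containing it. As $v_T$ is parallel to $T$,
such a facet $T$ owns $G$ if and only if $x+\varepsilon v_T\in K_n$. This means that
$v_T\cdot\hat u_{T'}\le0$ for all facets $T'\supset G$. The normals of these facets are pairwise
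non-parallel, so by rotation invariance their projections $\hat u_T$ are almost surely nonzero
and pairwise non-parallel. Hence exactly one of two cases occurs.
\begin{itemize}
\item The $\hat u_T$ lie in an open half-plane. Then $G$ has exactly one owner, given by the most
clockwise of them.
\item Some combination of the $\hat u_T$ with all coefficients positive is zero. Then $G$ has no
owner.
\end{itemize}
The combinations of the $u_T$ with all coefficients positive are exactly the linear functionals
whose set of maximizers in $K_n$ is $G$. The second case says that one of them lies in
$W^\perp$, that is, that $G$ is the part of $K_n$ lying over a proper face of $K_n'$. By general
position, this matches the $s$-faces without an owner bijectively with the $s$-faces of $K_n'$.
Thus $f_s(K_n)=\sum_Tw(T,u_T)+f_s(K_n')$, and Lemma \ref{le:facet} gives \eqref{eq:rec}.
\end{proof}

\section{Sandwiching $K_n$}

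\begin{lemma}\label{le:sandwich}
Except with negligible probability, $B(r)\subset\inte K_n$ and $K_n\subset B(R)$. The expected
number of vertices of $K_n$ in $B(r)$ is negligible.
\end{lemma}

\begin{proof}
The statements about $B(r)$ are Corollary \ref{cor:inner} with $t=r$. By \eqref{eq:radial} and
\eqref{eq:radii}, $n\pr(|x_1|>R)=O(r^{d-1}\ell^2e^{-\ell^2/2})$, which is negligible.
\end{proof}

A crude estimate will take care of the exceptional events.

\begin{lemma}\label{le:crude}
For every event $\mathcal E$ and $k=1,2$,
\[
\E(F_n^k;\mathcal E)\le L^{O(1)}\pr(\mathcal E)+O(n^{-2}).
\]
\end{lemma}

\begin{proof}
We have $\Vol(K_n)\le(2\max|x_i|)^d$ and $f_s(K_n)\le f_0(K_n)^d\le n^d$, so
$\E F_n^4\le n^{O(1)}$. By Cauchy--Schwarz, it suffices to show that $F_n\le L^{O(1)}$ outside
an event of probability $e^{-\Omega(L^2)}$. For the volume this holds because
$n\pr(|x_1|>L)=e^{-\Omega(L^2)}$.

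For $f_s$, choose $t$ with $n\tail(t)=L^2$, so that $t\sim\sqrt{2L}$. By Corollary
\ref{cor:inner}, all vertices lie outside $B(t)$ except with probability $e^{-\Omega(L^2)}$. By
\eqref{eq:radial}, the number of sample points outside $B(t)$ is binomial with mean
$O(L^{(d+3)/2})=o(L^{d+1})$. By \eqref{eq:binom}, it exceeds $L^{d+1}$ with probability at most
$e^{-L^2}$. Outside these two events $f_s(K_n)\le L^{d(d+1)}$.
\end{proof}

\section{The variance}\label{sec:var}

\begin{theorem}\label{th:var}
$\Var F_n=\Omega(\kappa^2r^{d-1}/\ell^2)$.
\end{theorem}

\begin{proof}
As a function of the standard normal vector $X=(x_1,\dots,x_n)\in\R^{nd}$, $F_n$ is homogeneous
of degree $\alpha$, where $\alpha=d$ for the volume and $\alpha=0$ for $f_s$. The length of $X$
is independent of its direction, and $\E|X|^{\alpha+2}=(nd+\alpha)\E|X|^\alpha$. Hence
\begin{equation}\label{eq:scale}
\Cov\Big(F_n,\sum_{i=1}^n|x_i|^2\Big)=\alpha\,\E F_n .
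\end{equation}
Take $b=0$ for the volume and $b=r^2$ for $f_s$, and set
\[
g(x)=(|x|^2-b)\I_{|x|>r},\qquad h(x)=(|x|^2-b)\I_{|x|\le r},\qquad S=\sum_{i=1}^ng(x_i).
\]
Let $\Delta=F_n-F_{n-1}$. By symmetry, and because $F_{n-1}$ is independent of $x_n$, the
covariance of $F_n$ with $\sum h(x_i)$ is $n\Cov(\Delta,h(x_n))$. Subtracting this from
\eqref{eq:scale} gives
\begin{equation}\label{eq:cov}
\Cov(F_n,S)=\alpha\,\E F_n+n\,\E\Delta\cdot\E h(x_n)-n\,\E\big(\Delta\,h(x_n)\big).
\end{equation}

The last term is negligible. Indeed, $\Delta\,h(x_n)$ vanishes outside the event $\mathcal E$
that $x_n$ is a vertex of $K_n$ lying in $B(r)$. By symmetry and Lemma \ref{le:sandwich},
$n\pr(\mathcal E)$ is negligible. Since $|h|\le r^2$ and $|\Delta|\le F_n+F_{n-1}$, Lemma
\ref{le:crude}, applied for $n$ and for $n-1$, bounds the term by
$L^{O(1)}(n\pr(\mathcal E)+1/n)$.

For the volume, $\Delta\ge0$ and $h\ge0$, while $\E F_n=\Omega(r^d)$ by Lemma
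\ref{le:sandwich}. So \eqref{eq:cov}, \eqref{eq:radial} and \eqref{eq:radii} give
\[
\Cov(F_n,S)=\Omega(r^d),\qquad \Var S\le n\E g(x_1)^2=O(r^{d+3}\ell^2).
\]
For $f_s$, we have $\alpha=0$ and $\E h(x_n)\le\E(|x_n|^2-r^2)=d-r^2$, while
$n\E\Delta=\Omega(r^{d-3})$ by Lemma \ref{le:growth}. The same three formulas give
\[
-\Cov(F_n,S)=\Omega(r^{d-1}),\qquad \Var S\le n\E g(x_1)^2=O(r^{d-1}\ell^2).
\]
In both cases the theorem follows from $\Var F_n\ge\Cov(F_n,S)^2/\Var S$.
\end{proof}

\section{The dependency graph}\label{sec:graph}

Let $A=B(R)\setminus B(r)$. Tile $\R^d$ by a grid of half-open cubes of side $2\ell$, and keep
the $m$ cubes that meet $A$. For each of them, $Q$, let $Q^*$ be the block of $3^d$ grid cubes
with $Q$ at its centre.

\begin{claim}\label{cl:cubes}
We have $m=O(r^{d-1})$, $\Vol(Q^*\cap A)=O(\ell^{d+1}/r)$ and $n\Psi(Q^*\cap A)=O(\ell^{d+3})$.
\end{claim}

\begin{proof}
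Note that $R-r\le\ell^2/r$. The cubes lie within distance $O(\ell)$ of $\partial B(r)$, in a set
of volume $O(r^{d-1}\ell)$, which bounds $m$. From the origin, $Q^*$ is seen within an angle
$O(\ell/r)$. So $Q^*\cap A$ has volume $O((\ell/r)^{d-1}(R^d-r^d))=O(\ell^{d+1}/r)$. Finally,
the density of $n\Psi$ on $A$ is at most $n\phi(r)=O(r\ell^2)$.
\end{proof}

Call a closed halfspace \emph{outer} if it is disjoint from $B(r)$. For a finite set
$Y\subset A$, define $\xi_Q(Y)$ as follows.
\begin{itemize}
\item For the volume, $\xi_Q(Y)$ is the volume of the set of $x\in Q\cap A$ such that every outer
halfspace containing $x$ meets $Y$.
\item For $f_s$, $\xi_Q(Y)$ is the number of $(s+1)$-element sets $J\subset Y$ such that the
lexicographically first point of $J$ is in $Q$, and $Y\cap H=J\subset\partial H$ for some outer
halfspace $H$.
\end{itemize}
An outer halfspace meets $B(R)$ in a set of diameter at most $2\sqrt{R^2-r^2}=2\ell$. If it
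contains a point of $Q\cap A$, then its intersection with $A$ lies in $Q^*$. Therefore
\emph{$\xi_Q(Y)$ depends only on $Y\cap Q^*$}. Put $M=\kappa\ell^{d(d+4)}$. By Claim
\ref{cl:cubes} for the volume, and by counting subsets for $f_s$,
\begin{equation}\label{eq:M}
\xi_Q(Y)\le M\quad\text{whenever}\quad|Y\cap Q^*|\le\ell^{d+4}.
\end{equation}

Let $\Pi$ be a Poisson process on $A$ whose intensity measure is the restriction of $n\Psi$.
With $c_n=\Vol(B(r))$ for the volume and $c_n=0$ for $f_s$, define
\[
\widetilde F=c_n+\sum_Q\min\{\xi_Q(\Pi),M\}.
\]
Join two cubes when their blocks intersect. The restrictions of $\Pi$ to disjoint sets are
independent, so this is a dependency graph for the summands. Its degrees are less than $5^d$.
Provided $\tilde\sigma^2=\Var\widetilde F$ is positive, Theorem \ref{th:rinott} gives
\begin{equation}\label{eq:clt}
\delta(\widetilde F)=O\big(r^{d-1}M^3/\tilde\sigma^3\big).
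\end{equation}

\section{The coupling}

\begin{lemma}\label{le:coupling}
The sample and $\Pi$ can be coupled so that $\pr(F_n\ne\widetilde F)$ is negligible.
\end{lemma}

\begin{proof}
Let $Y=\{x_1,\dots,x_n\}\cap A$ and $p=\Psi(A)$. By \eqref{eq:radial}, $p\le L^{O(1)}/n$. Given
their sizes, both $Y$ and $\Pi$ consist of independent points with law $\Psi(\cdot\mid A)$. The
sizes are sums of $n$ independent Bernoulli, respectively Poisson, variables of mean $p$, and
one such pair can be coupled to differ with probability at most $p^2$. So we can arrange that
$\pr(Y\ne\Pi)\le np^2$, which is negligible.

By Claim \ref{cl:cubes} and \eqref{eq:binom}, the probability that some block contains more than
$\ell^{d+4}$ points of $Y$ is at most $me^{-\ell^{d+4}}$, also negligible. In view of
\eqref{eq:M} and Lemma \ref{le:sandwich}, it remains to check that $F_n=c_n+\sum_Q\xi_Q(Y)$ when
$B(r)\subset\inte K_n$ and $K_n\subset B(R)$.

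In that case $K_n=\Conv(B(r)\cup Y)$. By separation, a point of $A$ lies in $K_n$ exactly when
every outer halfspace containing it meets $Y$. This settles the volume. A set $J$ of $s+1$ sample
points spans a face exactly when some closed halfspace $H$ meets the sample in $J$ and has $J$ on
its boundary. Such an $H$ misses $\inte K_n$, so it is outer. Moreover, all sample points in an
outer halfspace belong to $Y$. Hence $\sum_Q\xi_Q(Y)$ counts each $s$-face once and counts
nothing else.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:vol} and \ref{th:faces}]
Let $\sigma^2=\Var F_n$. Since $0\le\widetilde F\le L^{O(1)}$, Lemmas \ref{le:crude} and
\ref{le:coupling} show that
\[
\E(F_n-\widetilde F)^2\le\E\big(F_n^2+\widetilde F^2;\,F_n\ne\widetilde F\big)
\]
is negligible. Hence so are $\E F_n-\E\widetilde F$ and $\sigma-\tilde\sigma$. By Theorem
\ref{th:var}, both $\sigma$ and $\tilde\sigma$ are $\Omega(\kappa r^{(d-1)/2}/\ell)$. Now
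\eqref{eq:clt} gives
\[
\delta(\widetilde F)=O\big(\ell^{3d(d+4)+3}\,r^{-(d-1)/2}\big)\le\ell^{O(1)}L^{-(d-1)/4}.
\]
Put $\beta=\sigma/\tilde\sigma$ and $\gamma=(\E F_n-\E\widetilde F)/\tilde\sigma$. Then
$\beta-1$ and $\gamma$ are negligible, and
$\E F_n+t\sigma=\E\widetilde F+(\beta t+\gamma)\tilde\sigma$ for all $t$. Comparing the two
distribution functions at this point, as in \cite[Lemma 4.1]{BV}, we get
\[
\delta(F_n)\le\pr(F_n\ne\widetilde F)+\delta(\widetilde F)+\sup_t|\Phi(\beta t+\gamma)-\Phi(t)|.
\]
The supremum is $O(|\beta-1|+|\gamma|)$, because $\phi(t)$ and $t\phi(t)$ are bounded. So the
first and third terms are negligible, and both theorems follow.
\end{proof}

\section{Concluding remarks}

\noindent\emph{Logarithmic factors.} Theorem \ref{th:var} is weaker than the variance bounds of
\cite{BV} by a factor $(\log\log n)^2$, and we have not tried to make the exponent $C$ small.
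Both losses are absorbed in the $o(1)$ of the rate stated there.

\medskip
\noindent\emph{Intrinsic volumes.} For $1\le j\le d$, the intrinsic volume $V_j$ is monotone and
homogeneous of degree $j$. Lemma \ref{le:crude} and the volume case of Section \ref{sec:var}
therefore apply to it with $\alpha=j$, and give
$\Var V_j(K_n)=\Omega(L^{j-(d+3)/2}/\ell^2)$. Up to the factor $\ell^2$, this is the lower bound
of B\'ar\'any and Th\"ale \cite{BT}.

\end{document}
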